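\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Apoly}{\mathbf{A}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mahler}{\mathfrak{m}}
\DeclareMathOperator{\comp}{c}
\DeclareMathOperator{\Leb}{Leb}

\title[Classification of polynomial spin models]{The Tutte polynomial, the $A$-polynomial,\\ and the classification of polynomial spin models}
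\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tutte polynomial of a graph and the $A$-polynomial of a digraph both come from spin models with $q$ states whose normalized partition function is polynomial in $q$ and depends only on the oriented matroid. We find all the sequences of spin models with these two properties, when the weights lie in a finite set and $q$ ranges over a progression $s,s+m,s+2m,\ldots$ with $\gcd(m,s)=1$. They are obtained by cutting $\ZZ/q\ZZ$ into the point $0$ and $m$ equal arcs, and giving a weight to each piece. In particular:
\begin{itemize}
\item if $q$ ranges over all positive integers, the only such invariant is the Tutte polynomial,
\item if $q$ ranges over the odd positive integers, the only such invariant is the $A$-polynomial of Awan and Bernardi,
\item in all cases the invariant extends from digraphs to regular oriented matroids.
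\end{itemize}
The proof rests on a rationality theorem for sequences of integer polynomials.

We also show that no countable list of constructions accounts for all the strongly polynomial sequences of graphs, in the sense of de la Harpe and Jaeger. There are continuum many such sequences, even among increasing sequences of disjoint unions of cliques.
\end{abstract}

\maketitle

\section{Introduction}
The number of proper $q$-colorings of a graph is a polynomial in $q$. Counting all the $q$-colorings according to their monochromatic edges also gives a polynomial, which is equivalent to the Tutte polynomial. Awan and Bernardi~\cite{AB-A} found an oriented version of this construction. For a regular oriented matroid and an odd integer $q$, their \emph{$A$-polynomial} counts the coflows with values in $\ZZ/q\ZZ$ according to the number of values in each of the sets
\[\{0\},\qquad \{1,\ldots,(q-1)/2\},\qquad \{-1,\ldots,-(q-1)/2\}.\]
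One may ask whether other ways of splitting $\ZZ/q\ZZ$, or other structures on $q$ colors, lead to further polynomials of this kind. In this article we determine all of them, under a coprimality assumption on the range of $q$.

A \emph{spin model} $H=(\Omega,w)$ is a finite set $\Omega$ of \emph{states} with a \emph{weight} function $w:\Omega^2\to\CC$. Its \emph{partition function} on a digraph $D=(V,A)$ is
\[Z_H(D)=\sum_{f:V\to\Omega}~\prod_{(u,v)\in A}w(f(u),f(v)).\]
Let $m,s$ be coprime positive integers, and let $Q=\{s,s+m,s+2m,\ldots\}$. For $q\in Q$ and $\by=(y_0,\ldots,y_m)\in\CC^{m+1}$, the \emph{interval model} $I_q(\by)$ has state set $\ZZ/q\ZZ$ and weights
\begin{equation}\label{eq:interval}
w(x,x+h)=y_{\lceil mh/q\rceil}\qquad\text{for } h\in\{0,1,\ldots,q-1\}.
\end{equation}
For $m=1$ this is the Potts model, and for $m=2$ it is the model defining the $A$-polynomial. For every digraph $D$, with $\comp(D)$ connected components, the quantity $q^{-\comp(D)}Z_{I_q(\by)}(D)$ is a polynomial in $q\in Q$ which depends only on the oriented matroid of $D$.

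Our main result, Theorem~\ref{thm:main}, is the converse. \emph{Let $(H_q)_{q\in Q}$ be spin models with weights in a fixed finite set, where $H_q$ has $q$ states. If $q^{-\comp(D)}Z_{H_q}(D)$ is always a polynomial in $q$ depending only on the oriented matroid of $D$, then there is $\by$ such that $H_q$ is isomorphic to $I_q(\by)$ for all $q\in Q$.} No group structure or order on the states is assumed, and neither is any deletion-contraction relation. Here are some consequences.
\begin{itemize}
\item The Tutte polynomial is characterized by polynomiality at all positive integers, and the $A$-polynomial by polynomiality at the odd ones (Corollary~\ref{cor:TutteA}).
\item Let $B_q$ be a subset of an abelian group of order $q$, for each odd $q$. Up to group isomorphisms, there are exactly six such sequences for which the number of coflows with values in $B_q$ is always a polynomial in $q$ (Corollary~\ref{cor:B}).
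\item The same classification holds if matroid invariance is replaced by vertex-transitivity of the models.
\end{itemize}
Our second result, Theorem~\ref{thm:wild}, shows that the situation is very different without restrictions on size and symmetry. There are continuum many sequences of graphs $(G_n)$ such that the number of homomorphisms from any fixed graph to $G_n$ is a polynomial in $n$.

\medskip
\noindent\textbf{Related work.}
Sequences of graphs with this last property are called \emph{strongly polynomial}. They were introduced by de la Harpe and Jaeger~\cite{dlHJ}, who studied when homomorphism counts give polynomials and when they give matroid invariants. The second question was settled for a single symmetric model by Goodall, Regts and Vena~\cite{GRV}. The first was taken up by Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN}, who raised the problem of determining all such sequences and gave many constructions; see also~\cite{BJ} for recent work. Goodall, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{GNO} obtained the known examples as quantifier-free interpretations of unions of transitive tournaments. They conjectured that, under mild assumptions, every strongly polynomial sequence arises in this way, and they proved it for bounded degree. Theorem~\ref{thm:main} gives this conclusion for vertex-transitive graphs with $s+mn$ vertices (Remark~\ref{rk:word}). Theorem~\ref{thm:wild} shows that the conclusion fails in general, even if each graph is an induced subgraph of the next.

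The existence part of our classification is close to known results. A family of digraph polynomials containing the $A$-polynomial is defined in~\cite[Section 9]{AB-B}, and our existence proof is the Ehrhart argument of~\cite{AB-A}. What is new is the converse. Its proof uses Hankel determinants in the tradition of P\'olya and Carlson; see~\cite{Delaygue} for a recent use of that method on integer sequences.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:notation} fixes the notation and collects standard facts. In Section~\ref{sec:interval} we define the polynomials attached to the interval models, state the classification, and derive its corollaries. In Section~\ref{sec:rational} we prove the rationality theorem, and deduce that certain counts in a polynomial sequence are close to multiples of $q/m$. The classification is proved in Section~\ref{sec:proof}. Section~\ref{sec:wild} contains the construction of continuum many strongly polynomial sequences, and Section~\ref{sec:conclusion} lists some open questions.

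\section{Notation and basic facts about spin models}\label{sec:notation}

\subsection{Digraphs and coflows}
Digraphs are finite and may have loops and multiple arcs. We write $N_D$ for the oriented matroid of a digraph $D$; its circuits are the signed cycles of $D$. Let $N$ be a regular oriented matroid on $A$ and let $\Gamma$ be a finite abelian group. A map $f:A\to\Gamma$ is a \emph{coflow} if $\sum_{a\in C^+}f(a)=\sum_{a\in C^-}f(a)$ for every circuit $C$. We write $F_N(q)$ for the set of coflows with values in $\ZZ/q\ZZ$.

We use two classical facts, for which we refer to~\cite[Sections 2--4]{AB-A}. First, the fundamental circuits of a basis of $N$ form the rows of a totally unimodular matrix $R$, and $f$ is a coflow if and only if $Rf=0$. Second, for a digraph $D=(V,A)$, taking differences along arcs is a $|\Gamma|^{\comp(D)}$-to-1 map from $\Gamma^V$ onto the coflows of $N_D$. Hence the model $H$ on $\Gamma$ with weights $w(x,x')=\phi(x'-x)$ satisfies
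\begin{equation}\label{eq:coflow}
Z_H(D)=|\Gamma|^{\comp(D)}\sum_{f\text{ coflow of }N_D}~\prod_{a\in A}\phi(f(a)).
\end{equation}

\subsection{Polynomial sequences}
An \emph{embedding} of one model in another is an injective map on states which preserves the weights. A model is \emph{transitive} if its automorphism group acts transitively on the states.

Until the end of Section~\ref{sec:proof} we fix coprime positive integers $m,s$, and we set $Q=\{s+mn\mid n\geq 0\}$. When a letter $n$ accompanies an element $q$ of $Q$, it is understood that $q=s+mn$.

\begin{defn}
A \emph{$Q$-sequence} is a family of spin models $(H_q)_{q\in Q}$ such that $H_q$ has $q$ states and all the weights lie in one finite set $Y\subset\CC$. It is \emph{polynomial} if for every digraph $D$ there is a polynomial $P_D$ such that $Z_{H_q}(D)=P_D(q)$ for all $q\in Q$.
\end{defn}

A \emph{condition} on $k$-tuples of states $(x_1,\ldots,x_k)$ is a property which depends only on the weights $w(x_i,x_j)$ and on which of the equalities $x_i=x_j$ hold. For a digraph $D$ with a root vertex, let $Z_H(D;x)$ be the contribution to $Z_H(D)$ of the maps sending the root to $x$. The next lemma and its corollary are standard; compare~\cite{dlHJ,GNO}.

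\begin{lemma}\label{lem:conditions}
Fix $Y$ and a condition on $k$-tuples. There are finitely many rooted digraphs $D_i$ and constants $c_i$ such that, in every model $H$ with weights in $Y$, the number of tuples satisfying the condition and $x_1=x$ is $\sum_i c_iZ_H(D_i;x)$.
\end{lemma}
\begin{proof}
By interpolation on $Y$, the indicator of the condition is a polynomial in the weights $w(x_i,x_j)$ and the indicators of the equalities $x_i=x_j$. To a monomial we associate a digraph on $\{1,\ldots,k\}$ rooted at $1$, by drawing an arc for each weight factor and then identifying two vertices for each equality factor. The sum of the monomial over $x_2,\ldots,x_k$ is the rooted partition function of this digraph.
\end{proof}

\begin{cor}\label{cor:conditions}
Let $(H_q)$ be a polynomial $Q$-sequence.
\begin{enumerate}
\item[(a)] The number of $k$-tuples of $H_q$ satisfying a given condition is a polynomial in $q$ of degree at most $k$.
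\item[(b)] If a condition is satisfied by a $k$-tuple of some $H_q$, then it is satisfied by a $k$-tuple of some $H_{q'}$ with $q'\leq s+mk$.
\item[(c)] If $(H'_q)$ is a polynomial $Q$-sequence with $H_q\cong H'_q$ for infinitely many $q$, then $H_q\cong H'_q$ for all $q\in Q$.
\end{enumerate}
\end{cor}
\begin{proof}
The number in (a) is a polynomial by Lemma~\ref{lem:conditions}, and it is at most $q^k$. If this polynomial is nonzero, it has at most $k$ roots, which gives (b). For (c), fix $p\in Q$. The numbers of embeddings of $H_p$ in $H_q$ and in $H'_q$ are polynomials in $q$ which agree infinitely often. So they agree at $q=p$, and $H_p$ embeds in $H'_p$.
\end{proof}

The following lemma is proved for symmetric weights in~\cite{GRV}. We include a proof covering the directed case.

\begin{lemma}\label{lem:transitive}
Let $H$ be a model with $q$ states. If $q^{-\comp(D)}Z_H(D)$ depends only on $N_D$, then $H$ is transitive.
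\end{lemma}
\begin{proof}
Gluing two rooted digraphs at their roots gives the same oriented matroid as their disjoint union, with one component fewer. Hence
\[q\sum_x\phi(x)\psi(x)=\sum_x\phi(x)\sum_x\psi(x)\]
whenever $\phi,\psi$ are of the form $Z_H(D;\cdot)$, and therefore whenever they are linear combinations of such functions. Fix a state $x_0$, and let $\phi(x)$ be the number of automorphisms sending $x_0$ to $x$. By Lemma~\ref{lem:conditions}, the identity applies to $\psi=\phi$. This is the equality case of the Cauchy--Schwarz inequality, so $\phi$ is constant. Since $\phi(x_0)>0$, the model is transitive.
\end{proof}

\section{The interval polynomials and the classification theorem}\label{sec:interval}
In this section we define the invariants attached to the interval models and state our main result.

\begin{prop}\label{prop:existence}
For every regular oriented matroid $N$ on $A$, there is a unique polynomial $\Apoly^{m,s}_N(q;y_0,\ldots,y_m)$ such that for all $q\in Q$,
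\[\Apoly^{m,s}_N(q;\by)=\sum_{f\in F_N(q)}~\prod_{a\in A}y_{\lceil mf(a)/q\rceil},\]
where $f(a)$ is represented in $\{0,\ldots,q-1\}$. We call it an \emph{interval polynomial} of $N$.
\end{prop}
\begin{proof}
For $j\in\{0,\ldots,m\}^A$ and an integer vector $\alpha$, let $U_{j,\alpha}$ be the set of $x\in\RR^A$ such that
\[Rx=\alpha,\qquad x_a=0\ \text{ if } j_a=0,\qquad \frac{j_a-1}{m}<x_a<\frac{j_a}{m}\ \text{ if }j_a\neq0.\]
Only finitely many of these sets are nonempty. Since $\gcd(m,q)=1$, the number $mh/q$ is not an integer for $0<h<q$. So the number of coflows with $\lceil mf(a)/q\rceil=j_a$ for all $a$ is $\sum_\alpha|qU_{j,\alpha}\cap\ZZ^A|$.

A nonempty set $U_{j,\alpha}$ is the relative interior of a polytope. Its vertices lie in $\frac1m\ZZ^A$, because $R$ is totally unimodular. By the Ehrhart--Macdonald theorem~\cite{Macdonald}, the number $|qU_{j,\alpha}\cap\ZZ^A|$ is given for all $q\geq1$ by a quasipolynomial whose period divides $m$. It is therefore a polynomial on $Q$.
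\end{proof}

\begin{example}
The polynomial $\Apoly^{1,1}_N(q;1,y)$ counts coflows by their number of nonzero values. It is the \emph{Potts polynomial} of the underlying matroid, which is equivalent to the Tutte polynomial~\cite[Section 4]{AB-A}. The polynomial $\Apoly^{2,1}_N(q;1,y,z)$ is the $A$-polynomial $\Apoly_N(q,y,z)$. For $m=3$ and a single coloop $N$, we get
\[\Apoly^{3,1}_N=y_0+\frac{q-1}{3}(y_1+y_2+y_3),\qquad \Apoly^{3,2}_N=y_0+\frac{q-2}{3}(y_1+y_3)+\frac{q+1}{3}y_2.\]
\end{example}

\begin{thm}\label{thm:main}
For a $Q$-sequence $(H_q)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The sequence is polynomial and, for each $q\in Q$, the quantity $q^{-\comp(D)}Z_{H_q}(D)$ depends only on $N_D$.
\item[(ii)] The sequence is polynomial and every $H_q$ is transitive.
\item[(iii)] There is $\by\in\CC^{m+1}$ such that $H_q\cong I_q(\by)$ for all $q\in Q$.
\end{enumerate}
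In this case $Z_{H_q}(D)=q^{\comp(D)}\Apoly^{m,s}_{N_D}(q;\by)$ for all digraphs $D$ and all $q\in Q$.
\end{thm}

By~\eqref{eq:coflow} and Proposition~\ref{prop:existence}, (iii) implies the last assertion, and hence (i). By Lemma~\ref{lem:transitive}, (i) implies (ii). The proof that (ii) implies (iii) occupies Sections~\ref{sec:rational} and~\ref{sec:proof}. We first record some consequences. The cases $m=1$ and $m=2$ read as follows.

\begin{cor}\label{cor:TutteA}
Let $(H_q)$ satisfy (i). If $Q$ consists of all the integers $q\geq s$, then $q^{-\comp(D)}Z_{H_q}(D)$ is a specialization of the homogenized Potts polynomial. If $Q$ consists of all the odd integers $q\geq s$, then it is a specialization of the homogenized $A$-polynomial $y_0^{|A|}\Apoly_{N_D}(q,y_1/y_0,y_2/y_0)$.
\end{cor}

For $B\subseteq\Gamma$, a \emph{$B$-coflow} is a coflow with all its values in $B$. This notion is dual to the $B$-flows of Jaeger~\cite{Jaeger}.

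\begin{cor}\label{cor:B}
For each odd $q\geq1$, let $\Gamma_q$ be an abelian group of order $q$ and let $B_q\subseteq\Gamma_q$. The number of $B_q$-coflows of $N_D$ is a polynomial in $q$ for every digraph $D$ if and only if $(B_q)$ is one of the sequences
\[\emptyset,\qquad\{0\},\qquad\Gamma_q\setminus\{0\},\qquad\Gamma_q,\]
or there are group isomorphisms $\Gamma_q\to\ZZ/q\ZZ$ which take $(B_q)$ to one of the sequences
\[\{1,\ldots,(q-1)/2\},\qquad\{0,1,\ldots,(q-1)/2\}.\]
\end{cor}

The last two sequences define the strict and weak characteristic polynomials of~\cite{AB-A}.

\begin{proof}
Let $H_q$ be the model on $\Gamma_q$ in which $w(x,x')$ is the indicator of $x'-x\in B_q$. For the six sequences listed, it is isomorphic to an interval model, so the counts are polynomial. Conversely, suppose that they are polynomial. By~\eqref{eq:coflow} and Theorem~\ref{thm:main}, there are $\by\in\{0,1\}^3$ and isomorphisms $\phi_q:H_q\to I_q(\by)$, which we may choose with $\phi_q(0)=0$.

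If $y_1=y_2$, we get one of the first four sequences. Otherwise, replacing $\phi_q$ by $-\phi_q$ if needed, we have $y_1=1$ and $y_2=0$. An automorphism of $I_q(\by)$ fixing $0$ is then the identity, because it preserves the transitive tournaments induced on the out-neighbors and on the in-neighbors of $0$. So every automorphism of $I_q(\by)$ is a translation. It follows that $\phi_q$ conjugates translations to translations, that is, $\phi_q(x+x')=\phi_q(x)+\phi_q(x')$.
\end{proof}

\begin{remark}\label{rk:word}
The interval models can be described by a linear order. For $0\leq x<q$, write $mx=\alpha q+\tau$ with $0\leq\tau<q$. The map $x\mapsto\tau$ is a bijection, and $\alpha\in\{0,\ldots,m-1\}$ is determined by $\tau$ modulo $m$, since $\alpha s+\tau\equiv0$. For $x\neq x'$, the weight $w(x,x')$ is $y_j$, where $j\in\{1,\ldots,m\}$ is congruent to $\alpha'-\alpha+1$ if $\tau<\tau'$, and to $\alpha'-\alpha$ otherwise. So this weight depends only on the relative order of $\tau,\tau'$ and on their residues modulo $m$. In the language of~\cite{GNO}, the sequence $(I_{s+mn}(\by))_n$ is a quantifier-free interpretation of a basic sequence.
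\end{remark}

\section{A rationality theorem and its consequences for counting}\label{sec:rational}
The goal of this section is to extract arithmetic information from polynomiality. Transitivity is not used here.

\subsection{The rationality theorem}
Let $X=(X_1,\ldots,X_r)$ and $\one=(1,\ldots,1)$. We write $\|f\|$ for the sum of the absolute values of the coefficients of a polynomial $f$.

\begin{thm}\label{thm:rational}
Let $f_0,f_1,\ldots\in\ZZ[X]$. Suppose that there is an integer $C\geq1$ such that $\deg f_n\leq C(n+1)$ and $\|f_n\|\leq C(n+1)^C$ for all $n$. Suppose also that each Taylor coefficient of $f_n$ at $\one$ is a polynomial function of $n\geq0$. Then
\[\sum_{n\geq0}f_nt^n=\frac{U(X,t)}{\prod_j(1-tX^{\ba_j})}\]
for some $U\in\ZZ[X,t]$ and finitely many vectors $\ba_j\in\ZZ_{\geq0}^r$, possibly repeated.
\end{thm}

We need two classical tools. \emph{Kronecker's criterion}~\cite[Chapter I]{Salem} states that a series $\sum f_nt^n$ over a field is rational if $\det(f_{i+j})_{0\leq i,j<k}=0$ for all large $k$. The \emph{logarithmic Mahler measure} $\mahler(P)$ of a nonzero polynomial $P$ in several variables is the mean of $\log|P|$ over the unit torus. If $P$ has integer coefficients, then $\mahler(P)\geq0$. By a theorem of Boyd~\cite{Boyd} and Smyth~\cite{Smyth}, equality implies that $P$ is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at Laurent monomials.

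\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We first show that $F=\sum_nf_nt^n$ is rational. Let $\Delta_k=\det(f_{i+j})_{0\leq i,j<k}$, and let $\nabla_l=\sum_n(-1)^{l-n}\binom lnf_n$. Taking finite differences of rows and of columns gives $\Delta_k=\det(\nabla_{i+j})_{0\leq i,j<k}$.

A Taylor coefficient of $f_n$ of total order $j$ is $O(n^{C+j})$, so it is a polynomial in $n$ of degree at most $C+j$. Therefore $\nabla_l$ vanishes at $\one$ to order at least $l-C$, and $\Delta_k$ vanishes there to order at least $k(k-1-C)$. For large $k$ this is at least $\nu:=\lceil k^2/2\rceil$. We also have
\[\deg\Delta_k\leq2Ck^2\leq4C\nu,\qquad \|\Delta_k\|\leq L:=k!\,C^k(2k)^{Ck}.\]

Let $\epsilon=1/(4Ce^2)$ and $\theta\in[-\epsilon,\epsilon]^r$. The function $\tau\mapsto\Delta_k(e^{i\tau\theta_1},\ldots,e^{i\tau\theta_r})$ vanishes to order at least $\nu$ at $0$, and its $\nu$th derivative is bounded on $\RR$ by $L(4C\nu\epsilon)^\nu$. By Taylor's formula and $\nu!\geq(\nu/e)^\nu$, its absolute value at $\tau=1$ is at most $Le^{-\nu}$. On the rest of the torus, $|\Delta_k|\leq L$. So if $\Delta_k\neq0$, then
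\[0\leq\mahler(\Delta_k)\leq\log L-(\epsilon/\pi)^r\nu.\]
Since $\log L=O(k\log k)$, this fails for large $k$. Hence $F$ is rational by Kronecker's criterion.

Next we study the denominator. Write $F=U/W$ with $U,W$ coprime in $\ZZ[X,t]$. There are $P,P'\in\ZZ[X,t]$ such that $\delta:=PU+P'W$ is a nonzero element of $\ZZ[X]$. Thus
\begin{equation}\label{eq:bezout}
WG=\delta,\qquad\text{where } G=PF+P'\in\ZZ[X][[t]].
\end{equation}
No prime element of $\ZZ[X]$ divides $W$, since it would also divide $U=WF$. Such elements remain prime in $\ZZ[X][[t]]$, so the prime factors of $\delta$ can be cancelled one at a time from $G$ in~\eqref{eq:bezout}. This shows that $W$ is invertible in $\ZZ[X][[t]]$, and we may assume that $W(X,0)=1$.

For $X$ on the unit torus, the series $G$ converges for $|t|<1$. If moreover $\delta(X)\neq0$, which holds almost everywhere, then $W(X,\cdot)$ has no zero in this disc by~\eqref{eq:bezout}. Jensen's formula gives $\mahler(W)=0$. By the theorem of Boyd and Smyth, $W$ is a product of factors $1-\lambda t$ with $\lambda=\zeta X^{\ba}$, where $\zeta$ is a root of unity and $\ba\in\frac1b\ZZ^r$ for some integer $b\geq1$.

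It remains to identify these $\lambda$. By partial fractions, for all large $n$,
\[Sf_n=\sum_\lambda R_\lambda(n)\lambda^n=\sum_\zeta\zeta^nE_\zeta(n),\qquad\text{with } E_\zeta(n)=\sum_{\lambda=\zeta X^{\ba}}R_\lambda(n)X^{n\ba}.\]
Here $S\in\CC[X^{1/b}]$ is nonzero, and each $R_\lambda\in\CC[X^{1/b}][n]$ is nonzero because $U$ and $W$ are coprime. Near $\one$ we use the principal branch of $X^{1/b}$. Every Taylor coefficient of $Sf_n$ or of $E_\zeta(n)$ at $\one$ is a polynomial in $n$. The sequences $n^j\zeta^n$ are linearly independent, so $E_\zeta(n)=0$ identically for $\zeta\neq1$. The sequences $n^jX^{n\ba}$ are linearly independent over $\CC(X^{1/b})$, so every $\lambda$ has $\zeta=1$.

Finally, the set of the $\lambda$ is stable under the automorphism multiplying one of the $X_j^{1/b}$ by a primitive $b$th root of unity. This forces $\ba\in\ZZ^r$. Since $\lambda$ is integral over $\ZZ[X]$, we get $\ba\in\ZZ^r_{\geq0}$.
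\end{proof}

\subsection{Values of statistics}
Let $(H_q)$ be a polynomial $Q$-sequence. A \emph{statistic} on $k$-tuples $\bx$ is a finite sum of functions of the form
\[\bx\mapsto\#\{z\mid(\bx,z)\text{ satisfies a given condition}\}.\]

\begin{prop}\label{prop:values}
Fix a condition on $k$-tuples, two statistics $\sigma,\sigma'$, and an integer $b\geq0$. Let $v_1<v_2<\cdots$ be the values taken by $\sigma$ on the tuples of $H_{s+mn}$ which satisfy the condition and $\sigma'(\bx)\leq b$. There is a constant $C$ such that, for all $n\geq1$ and all $i$, the value $v_i$ is within $Ci$ of a multiple of $n$.
\end{prop}
\begin{proof}
Let $f_n=\sum_{\bx}X_1^{\sigma(\bx)}X_2^{\sigma'(\bx)}$, where the sum is over the tuples satisfying the condition. Its degree is $O(n+1)$, and $\|f_n\|\leq q^k$. Its Taylor coefficients at $\one$ are linear combinations of the sums $\sum_{\bx}\sigma(\bx)^i\sigma'(\bx)^j$. These count $(k+i+j)$-tuples satisfying conditions, so they are polynomials in $n$. Hence Theorem~\ref{thm:rational} applies.

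Let $g_n\in\ZZ[X_1]$ be the sum of the coefficients of $X_2^0,\ldots,X_2^b$ in $f_n$. The exponents appearing in $g_n$ are exactly the $v_i$. Expanding as geometric series the denominator factors which involve $X_2$, we see that $\sum_ng_nt^n$ is a polynomial divided by a product of factors $1-tX_1^a$ with $a\in\ZZ_{\geq0}$. So there is $n_0$ such that, for $n\geq n_0$,
\[S\,g_n=\sum_aR_a(n)X_1^{an}.\]
Here the sum is finite, $R_a\in\QQ[X_1^{\pm1}][n]$, and $S\in\QQ[X_1]$ satisfies $S(0)\neq0$.

Let $C$ be larger than $n_0$, than $\deg S$, and than the absolute value of every exponent of $X_1$ in the $R_a$. The claim is trivial for $n<n_0$, so let $n\geq n_0$. If $i=1$ or $v_i-v_{i-1}>C$, then $v_i$ is an exponent of $Sg_n$, so it is within $C$ of a multiple of $n$. Otherwise the claim for $i$ follows from the claim for $i-1$.
\end{proof}

The \emph{distance} between two states is the statistic
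\[d(x,x')=\#\{z\mid w(x,z)\neq w(x',z)\}.\]
It is symmetric and satisfies the triangle inequality.

\begin{lemma}\label{lem:close}
There is an integer $K\geq1$ such that every $H_q$ with $q\geq2$ has two distinct states at distance at most $K$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:values} with $\sigma'=0$, the minimal distance between distinct states is either at most $C$ or at least $n-C$. It suffices to exclude the second case for large $q$.

In that case all distances between distinct states are at least $q/(2m)$. Choose $k=\lceil4m\ln q\rceil$ states $z_1,\ldots,z_k$ independently and uniformly at random. For $x\neq x'$, the probability that $w(x,z_j)=w(x',z_j)$ for all $j$ is at most $e^{-k/(2m)}\leq q^{-2}$. So there is a choice for which the map $x\mapsto(w(x,z_j))_{j\leq k}$ is injective.

As $x_1,\ldots,x_k$ vary, the tuples $(z_1,\ldots,z_k,x_1,\ldots,x_k)$ then have $q^k$ different weight matrices. By Corollary~\ref{cor:conditions}(b), each of these matrices occurs in some $H_{q'}$ with $q'\leq s+2mk$. Hence $q^k\leq(2k+1)(s+2mk)^{2k}$, and $q\leq3(s+2mk)^2$. This is false for large $q$.
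\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}
In this section $(H_q)$ is a polynomial $Q$-sequence of transitive models. By Corollary~\ref{cor:conditions}(c), it is enough to find $\by$ such that $H_q\cong I_q(\by)$ for infinitely many $q$. We will use prime values of $q$. We first show that $H_q$ is given by a step function on $\ZZ/q\ZZ$. We then locate the steps up to a bounded error, and finally remove the error.

\subsection{Reduction to step functions}
By Dirichlet's theorem, $Q$ contains infinitely many primes. For such a prime $q$, the automorphism group of $H_q$ has order divisible by $q$, so it contains a $q$-cycle. Some power of this cycle sends one of the two states given by Lemma~\ref{lem:close} to the other. So we can identify the states with $\ZZ/q\ZZ$ in such a way that
\[w(x,x')=w_q(x'-x)\qquad\text{and}\qquad d(0,1)\leq K,\]
for some function $w_q:\ZZ/q\ZZ\to Y$. For $h\in\ZZ$ we set
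\[d(h)=d(0,h)=\#\{z\mid w_q(z)\neq w_q(z-h)\}.\]
This function is even and subadditive, so $d(h)\leq K|h|$.

A \emph{jump} is an element $u\in\{0,\ldots,q-1\}$ with $w_q(u)\neq w_q(u-1)$. There are at most $K$ jumps, which we denote by $u_1<\cdots<u_r$. Choose an infinite set $\mP\subseteq Q$ of primes along which $r$, $w_q(0)$ and all the $w_q(u_i)$ are constant, and each ratio $u_i/q$ has a limit $\theta_i\in[0,1]$. From now on, limits and asymptotic notation refer to $q\to\infty$ in $\mP$, and we freely replace $\mP$ by infinite subsets.

Outside the points $\theta_i$, the functions $\theta\mapsto w_q(\lfloor q\theta\rfloor)$ converge to a locally constant function $\omega$ on $\RR/\ZZ$. If $h_1,\ldots,h_k$ are integers depending on $q$, with $h_j/q\to\gamma_j$, and if $a_1,\ldots,a_k\in Y$, then
\begin{equation}\label{eq:limit}
\frac1q\#\{z\mid w_q(z-h_j)=a_j\text{ for all }j\}\longrightarrow\Leb\{\theta\in\RR/\ZZ\mid\omega(\theta-\gamma_j)=a_j\text{ for all }j\},
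\end{equation}
where $\Leb$ is the Lebesgue measure.

\begin{lemma}\label{lem:constant}
If $\omega$ is equal to a constant $y$, then $H_p=I_p(w_p(0),y,\ldots,y)$ for all $p\in\mP$ with $p>s+m$.
\end{lemma}
\begin{proof}
The number of pairs of states of $H_q$ with weight different from $y$ is a polynomial in $q$. It is $o(q^2)$ along $\mP$, so its degree is at most $1$. By transitivity, there is a constant $C$ such that, for all $q\in Q$ and all states $x$, at most $C$ states $x'$ satisfy $w(x,x')\neq y$.

Suppose that $w_p(h)\neq y$ for some nonzero $h\in\ZZ/p\ZZ$. By choosing the images of $0,h,2h,\ldots$ in turn, we see that $H_p$ has at most $C^{p-1}q$ embeddings in $H_q$. The number of embeddings is thus a polynomial in $q$ of degree at most $1$. It vanishes at $q=s$ and at $q=s+m$, but not at $q=p$. This is impossible.
\end{proof}

Lemma~\ref{lem:constant} proves the theorem when $\omega$ is constant. \emph{For the rest of the section we assume that $\omega$ is not constant.} Let
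\[\delta(\gamma)=\Leb\{\theta\mid\omega(\theta)\neq\omega(\theta-\gamma)\}.\]
For small $|\gamma|$ we have $\delta(\gamma)=J|\gamma|$, where $J>0$ is the number of discontinuities of $\omega$.

\subsection{Approximate position of the jumps}

\begin{lemma}\label{lem:growth}
There is $\eta>0$ such that, for large $q\in\mP$, we have $d(h)\geq\eta|h|$ whenever $|h|\leq\eta q$. Moreover, for fixed $b$, the number of $h\in\ZZ/q\ZZ$ with $d(h)\leq b$ is $O(1)$.
\end{lemma}
\begin{proof}
Since $\delta$ is not identically zero, \eqref{eq:limit} gives $c>0$ and, for large $q$, an integer $0\leq h_0<q$ with $d(h_0)\geq cq$. Let $\eta=c/(2K)$ and $1\leq h\leq\eta q$. Dividing $h_0$ by $h$ and using subadditivity, we get
\[cq\leq\frac qh\,d(h)+Kh\leq\frac qh\,d(h)+\frac{cq}2.\]
So $d(h)\geq ch/2\geq\eta h$. For the second claim, cover $\ZZ/q\ZZ$ by $O(1)$ intervals of length at most $\eta q$. If $h,h'$ lie in the same interval and $d(h),d(h')\leq b$, then $|h-h'|\leq2b/\eta$.
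\end{proof}

A \emph{sum of jumps} is an expression $\sum_il_iu_i$, where the $l_i$ are nonnegative integers independent of $q$.

\begin{lemma}\label{lem:sums}
Let $h_1,\ldots,h_k$ be sums of jumps, and let $a_1,\ldots,a_k\in Y$. Then
\[\#\{z\mid w_q(z-h_j)=a_j\text{ for all }j\}\]
is within $O(1)$ of a multiple of $n$. The same holds for $d(h)$, for every sum of jumps $h$.
\end{lemma}
\begin{proof}
Call a triple of states $(x,x',x'')$ a \emph{move} from $x$ to $x''$ if $w(x,x'')\neq w(x',x'')$, and call $d(x,x')$ its \emph{cost}. For each jump $u_i$, the triple $(x,x+1,x+u_i)$ is a move of cost at most $K$. For fixed $b$, there are $O(1)$ moves of cost at most $b$ from a given state. Indeed, there are $O(1)$ choices for $x'$ by Lemma~\ref{lem:growth}, and then at most $b$ choices for $x''$.

Let $L_j$ be the number of jumps in $h_j$, counted with multiplicity. Consider the tuples made of a state $x_0$ and, for each $j$, a sequence of $L_j$ consecutive moves starting at $x_0$. These tuples are defined by a condition. Let $x_j$ be the state where the $j$th sequence ends. We use the statistics
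\[\sigma=\#\{z\mid w(x_j,z)=a_j\text{ for }1\leq j\leq k\},\qquad\sigma'=\text{total cost of the moves},\]
and we set $b=K\sum_jL_j$.

Up to translation, only $O(1)$ of these tuples have $\sigma'\leq b$. So $\sigma$ takes $O(1)$ values on them, and by Proposition~\ref{prop:values} each value is within $O(1)$ of a multiple of $n$. One of these tuples has $x_0=0$ and $x_j=h_j$ for all $j$, which proves the first claim. The number $d(h)$ is a sum of at most $|Y|^2$ such counts, with $h_1=0$ and $h_2=h$.
\end{proof}

\begin{lemma}\label{lem:approx}
The points $\theta_i$ generate a finite subgroup $\frac1M\ZZ/\ZZ$ of $\RR/\ZZ$. Let $\omega_j$ be the value of $\omega$ on $\big(\frac{j-1}M,\frac jM\big)$. Then the least period $M'$ of $(\omega_j)_{j\in\ZZ}$ divides $m$. Moreover, the integers $k_i=Mu_i-M\theta_iq$ are bounded.
\end{lemma}
\begin{proof}
Let $G$ be the submonoid of $\RR/\ZZ$ generated by the $\theta_i$. Since $n/q\to1/m$, Lemma~\ref{lem:sums} shows that the right-hand side of~\eqref{eq:limit} lies in $\frac1m\ZZ$ whenever all the $\gamma_j$ are in $G$. In particular $\delta(\gamma)\in\frac1m\ZZ$ for all $\gamma\in G$. If some $\theta_i$ were irrational, then $G$ would contain arbitrarily small nonzero elements, and these would satisfy $0<\delta(\gamma)<1/m$. So all the $\theta_i$ are rational, and $G$ is a finite group $\frac1M\ZZ/\ZZ$.

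Consider the set of $\theta$ such that $\omega(\theta-j/M)=\omega_{-j}$ for all $0\leq j<M$. It is the union of the intervals $\big(\frac{l-1}M,\frac lM\big)$ with $M'\mid l$, so its measure is $1/M'$. This measure lies in $\frac1m\ZZ$, hence $M'$ divides $m$.

Lastly, $k_i=o(q)$, and $k_i$ is congruent modulo $q$ to the sum of jumps $Mu_i$. So $d(k_i)$ is both $o(n)$ and within $O(1)$ of a multiple of $n$. Hence $d(k_i)=O(1)$, and $k_i=O(1)$ by Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Exact position of the jumps}
We shrink $\mP$ so that $q>M$, and so that the integers $k_i$ and the residue of $q$ modulo $M$ are constant. The $k_i$ are distinct, since they are distinct modulo $q$.

We will use the Skolem--Mahler--Lech theorem~\cite{Lech}: a complex linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression.

\begin{lemma}\label{lem:exact}
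We have $0\leq k_i\leq M$ for all $i$.
\end{lemma}
\begin{proof}
The numbers $c_i=w_q(u_i)-w_q(u_i-1)$ are nonzero and independent of $q\in\mP$. Consider the rational function
\[g(\xi)=\frac{\sum_ic_i\xi^{k_i}}{1-\xi^M}.\]
Let $a,b\geq0$ be the orders of its poles at $0$ and at $\infty$. The lemma states that $a=b=0$. We suppose that $a+b>0$, and compute a characteristic polynomial in two ways.

The weight matrix of $H_q$ has the eigenvalues $\lambda(\xi)=\sum_xw_q(x)\xi^{Mx}$, where $\xi^q=1$. We have $(1-\xi^M)\lambda(\xi)=\sum_ic_i\xi^{Mu_i}$, so $\lambda(\xi)=g(\xi)$ for $\xi\neq1$. Let
\[\Pi_q(t)=\prod_{\xi^q=1,\ \xi\neq1}(1-tg(\xi))=\exp\Big(-\sum_{l\geq1}\frac{t^l}{l}\big(Z_{H_q}(C_l)-\lambda(1)^l\big)\Big),\]
where $C_l$ is the directed cycle of length $l$. The directed paths with one and two arcs have partition functions $P_1(q)=q\lambda(1)$ and $P_2(q)=q\lambda(1)^2$. These polynomials satisfy $P_1^2=qP_2$, so $\lambda(1)=P_1/q$ is a polynomial too. Thus each coefficient of $\Pi_q(t)$ is a polynomial function of $q\in\mP$.

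We now factor $1-tg(\xi)$ as a function of $\xi$. Let $\mathcal R$ be the set of poles of $g$ other than $0$ and $\infty$. They are simple, and they are $M$th roots of unity. Choose $t_0>0$ small enough, depending only on $g$. For $0<|t|<t_0$, the solutions of $1/g(\xi)=t$ are the following.
\begin{itemize}
\item One point $\rho e^{\beta_\rho(t)}$ near each $\rho\in\mathcal R$, where $\beta_\rho$ is holomorphic and $\beta_\rho(0)=0$.
\item Points $z_1,\ldots,z_a$ near $0$, and points $1/z_{a+1},\ldots,1/z_{a+b}$ near $\infty$.
\end{itemize}
Here $0<|z_j|<1$ and $z_j=O(|t|^{1/(a+b)})$. By the Weierstrass preparation theorem, the symmetric polynomials in $z_1,\ldots,z_a$, and those in $z_{a+1},\ldots,z_{a+b}$, are holomorphic for $|t|<t_0$. Comparing zeros and poles gives
\[1-tg(\xi)=\kappa(t)\prod_{j\leq a}(1-z_j/\xi)\prod_{j>a}(1-z_j\xi)\prod_{\rho\in\mathcal R}\frac{\rho e^{\beta_\rho(t)}-\xi}{\rho-\xi}.\]
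Evaluating at $\xi=2$ shows that $\kappa$ is holomorphic near $0$, with $\kappa(0)=1$.

Take the product of this identity over the $q$th roots of unity $\xi\neq1$. We obtain $\Pi_q=\Phi_q\Psi_q$, where
\[\Psi_q(t)=\prod_{j=1}^{a+b}(1-z_j^q),\qquad
\Phi_q(t)=\frac{\kappa(t)^{q-1}}{\prod_j(1-z_j)}\prod_{\rho\in\mathcal R}\phi_{\rho,q}(\beta_\rho(t)),\]
and
\[\phi_{1,q}(\beta)=\frac{e^{q\beta}-1}{q(e^\beta-1)},\qquad
\phi_{\rho,q}(\beta)=\frac{\rho^qe^{q\beta}-1}{\rho^q-1}\cdot\frac{\rho-1}{\rho e^\beta-1}\quad\text{for }\rho\neq1.\]
For $\rho\neq1$, the number $\rho^q$ is different from $1$ and independent of $q\in\mP$. So each Taylor coefficient of $\Phi_q$ at $t=0$ is a polynomial function of $q\in\mP$.

Since $\Psi_q(t)=1+O(|t|^{q/(a+b)})$ as $t\to0$, the coefficients of $t^l$ in $\Pi_q$ and $\Phi_q$ agree when $q>(a+b)l$. Both are polynomials in $q$, so they agree for every $q\in\mP$. Therefore $\Psi_q=1$ on the disc $|t|<t_0$, for every $q\in\mP$.

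Fix $t\neq0$ in this disc, and write $z_S=\prod_{j\in S}z_j$. We have shown that
\[\sum_{\emptyset\neq S\subseteq\{1,\ldots,a+b\}}(-1)^{|S|}z_S^{\,q}=0\]
for infinitely many $q$. By the Skolem--Mahler--Lech theorem, this holds on an infinite arithmetic progression. Along that progression, each term is a nonzero geometric sequence. The ratio of the term $S=\{1,\ldots,a+b\}$ has smaller absolute value than that of any other term. This contradicts the linear independence of geometric sequences with distinct ratios.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exact}, we have $u_i-1\leq\theta_iq\leq u_i$ for all $i$. So $u_i-1$ and $u_i$ never lie in a common open interval $\big(\frac{(j-1)q}M,\frac{jq}M\big)$. Hence $w_q$ is constant on the integers of this interval, and for large $q\in\mP$ its value there is $\omega_j$. As $q$ is coprime to $M$, we get $w_q(x)=\omega(x/q)$ for all $x\neq0$.

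Let $\ell=M/M'$. The function $\omega$ has period $1/\ell$, so $\omega(\theta)=\omega'(\ell\theta)$ for a function $\omega'$ on $\RR/\ZZ$ which is constant on each interval $\big(\frac{j-1}{M'},\frac j{M'}\big)$. Since $M'$ divides $m$, the function $\omega'$ takes a constant value $y_j$ on $\big(\frac{j-1}m,\frac jm\big)$, for $1\leq j\leq m$. Set $y_0=w_q(0)$. For all large $q\in\mP$, multiplication by $\ell$ is an isomorphism from $H_q$ to $I_q(\by)$. By Corollary~\ref{cor:conditions}(c), these models are isomorphic for all $q\in Q$.
\end{proof}

\section{Continuum many strongly polynomial sequences}\label{sec:wild}
In this section we drop the assumptions on size and symmetry. Recall that a sequence of graphs $(G_n)_{n\geq0}$ is strongly polynomial if, for every graph $F$, the number $\hom(F,G_n)$ of homomorphisms from $F$ to $G_n$ is a polynomial function of $n\geq0$. We regard two sequences as equal if their terms are isomorphic.

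\begin{thm}\label{thm:wild}
There are continuum many strongly polynomial sequences $(G_n)$ such that, for every $n$, the graph $G_n$ is a disjoint union of cliques, has at most $2n^{13}$ vertices, and is an induced subgraph of $G_{n+1}$.
\end{thm}

An interpretation of a basic sequence~\cite{GNO} is specified by finitely many formulas and integer-valued polynomials, so there are only countably many. Hence all but countably many of the sequences in Theorem~\ref{thm:wild} are not of this form. The same applies to any other countable family of constructions.

For a finite multiset $S$ of points of $\ZZ_{\geq0}^2$, let $G(S,n)$ be the disjoint union of cliques of sizes $1+a+bn$, for $(a,b)\in S$. Let $T_j=\{(j-1)^4,\ldots,j^4-1\}^2$. The next lemma is a pigeonhole argument familiar from the Prouhet--Tarry--Escott problem and from discrete tomography~\cite{AL}.

\begin{lemma}\label{lem:switch}
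There is $j_0\geq1$ such that, for each $j\geq j_0$, there are distinct subsets $S_j^+,S_j^-\subseteq T_j$ with $G(S_j^+,n)\cong G(S_j^-,n)$ for all $0\leq n\leq j$.
\end{lemma}
\begin{proof}
The square $T_j$ has side $L=j^4-(j-1)^4$, and $j^3\leq L\leq4j^3$. For $0\leq n\leq j$, the function $a+bn$ takes at most $(j+1)L$ values on $T_j$, each at most $L$ times. So the $2^{L^2}$ subsets $S\subseteq T_j$ give at most $(L+1)^{(j+1)^2L}$ different lists $(G(S,n))_{0\leq n\leq j}$. This is less than $2^{L^2}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Define $j_{i+1}=j_i^4+1$ for $i\geq0$, and let $B_n=\{0,\ldots,n^4-1\}^2$. For any set $J\subseteq\{j_0,j_1,\ldots\}$, let
\[G_n^J=G(S_n^J,n),\qquad\text{where}\quad S_n^J=B_n+\sum_{j\in J,\ j\leq n}(S_j^+-S_j^-).\]
The squares $T_j$ with $j\leq n$ are disjoint subsets of $B_n$, and $|S_j^+|=|S_j^-|$. So $S_n^J$ is a multiset of $n^8$ points of $B_n$, and $G_n^J$ has at most $2n^{13}$ vertices.

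We check that $(G_n^J)$ is strongly polynomial. It suffices to consider a connected graph $F$. Let $k$ be its number of vertices and $\chi_F$ its chromatic polynomial. Then
\[\hom(F,G(S,n))=\sum_{(a,b)\in S}\chi_F(1+a+bn).\]
For $S=B_n$ this is a polynomial $P(n)$. The difference $P_j(n)$ between the sums for $S_j^+$ and $S_j^-$ is a polynomial of degree at most $k$ which vanishes at $0,\ldots,j$. In particular $P_j=0$ for $j\geq k$. Hence for all $n\geq0$,
\[\hom(F,G_n^J)=P(n)+\sum_{j\in J,\ j\leq n}P_j(n)=P(n)+\sum_{j\in J,\ j<k}P_j(n),\]
which is a polynomial in $n$.

By Lemma~\ref{lem:switch}, omitting the term $j=n+1$ from $S_{n+1}^J$ does not change the graph $G_{n+1}^J$. The resulting multiset contains $S_n^J$, and each size $1+a+bn$ is nondecreasing in $n$. So $G_n^J$ is an induced subgraph of $G_{n+1}^J$.

Finally, let $J\neq J'$, let $j$ be the least element of their symmetric difference, and let $n=j^4$. Then $S_n^J-S_n^{J'}=\pm(S_j^+-S_j^-)$. The function $a+bn$ is injective on $T_j$, so $G_n^J$ and $G_n^{J'}$ have different multisets of clique sizes. Thus distinct sets $J$ give distinct sequences.
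\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We end with three questions about the hypotheses of Theorem~\ref{thm:main}.

\subsection{Progressions without primes}
Our proof needs $\gcd(m,s)=1$ in order to find prime values of $q$, and the list of models is longer without this assumption. For even $q$, one can give a separate weight to the difference $q/2$, as in the even version of the $A$-polynomial~\cite[Section 10]{AB-A}. One can also weight a difference according to its parity. The results of Section~\ref{sec:rational} use neither coprimality nor transitivity. Is every polynomial sequence with linearly many states described, as in Remark~\ref{rk:word}, by periodically colored linear orders?

\subsection{Larger transitive models}
The graphs of Theorem~\ref{thm:wild} are not vertex-transitive, so they do not give matroid invariants. We do not know whether there are only countably many strongly polynomial sequences of vertex-transitive graphs. A first case to consider is that of coflows with values in $(\ZZ/q\ZZ)^2$.

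\subsection{Weights depending on $q$}
The Fourier transform of an interval model counts flows instead of coflows, as explained for $m=2$ in~\cite[Section 10]{AB-A}. Its weights do not stay in a finite set in general, so it falls outside Theorem~\ref{thm:main}. It would be interesting to find a classification for a class of models which is closed under this duality.

\end{document}
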